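\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathtools,lmodern}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{thmtools,thm-restate}
\usepackage[hypertexnames=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemA}{Lemma}
\renewcommand{\thelemA}{\Alph{lemA}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SLE}{\operatorname{SLE}}
\newcommand{\btheta}{{\boldsymbol{\theta}}}
\newcommand{\bgamma}{{\boldsymbol{\gamma}}}
\newcommand{\bomega}{{\boldsymbol{\omega}}}
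\newcommand{\balpha}{{\boldsymbol{\alpha}}}
\newcommand{\bb}{{\boldsymbol{b}}}
\newcommand{\bW}{{\boldsymbol{W}}}
\newcommand{\chamber}{\mathcal{T}_n}
\newcommand{\paths}{\mathcal{C}^n_\infty}
\newcommand{\reg}{\mathcal{R}}
\newcommand{\law}{\mathsf{P}^\kappa}
\newcommand{\wiener}{\mathsf{W}^\kappa}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Multiradial Schramm-Loewner evolution: \\ Infinite-time large deviations from a single observable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abuzaid, Healey, and Peltola~\cite{AHP26} showed that, as $\kappa \to 0+$, multiradial $\SLE_\kappa$ obeys a large deviation principle in the uniform topology on entire curves in the common parameterization, the good rate function being the multiradial Loewner energy.
We give a short proof of this theorem directly from Schilder's theorem.
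The main step is one bound on one harmonic observable of the Loewner flow.
On drivers obeying this bound, the Loewner transform produces disjoint simple curves, sends them to the origin at a uniform rate, and is continuous.
The argument needs no Brownian loop measure, time-change, or escape estimate, and it includes the single-curve case rather than assuming it.
\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the large deviation principle (LDP) for multiradial Schramm-Loewner evolution, $\SLE_\kappa$, as $\kappa \to 0+$.
The curves are a function of a Brownian motion of variance $\kappa$, so one would like to deduce their LDP from Schilder's theorem by contraction.
The obstacle is that the passage from drivers to curves is not continuous, and that the topology of interest also sees the curves at arbitrarily late times.
We remove both difficulties at once, by exhibiting explicit sets of drivers on which the Loewner transform is continuous into the space of entire simple curves (Proposition~\ref{prop:curves}), and whose complements have arbitrarily small exponential rates of probability (Proposition~\ref{prop:regular}).

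\subsection{Setup and the LDP}

Fix $n \geq 1$, let $\chamber := \{\balpha \in \bR^n \colon \alpha^1 < \cdots < \alpha^n < \alpha^1 + 2\pi\}$, and fix a starting point $\btheta_0 \in \chamber$.
A \emph{driver} is a continuous function $\btheta \colon [0,\infty) \to \chamber$ started at $\btheta_0$.
We give drivers the topology of locally uniform convergence.
Each driver defines conformal bijections $g_t \colon D_t \to \bD$ from subdomains of the unit disk, through the multiradial Loewner equation
\begin{align}\label{eq:Loewner}
\partial_t g_t(z) = g_t(z) \sum_{j=1}^n \frac{e^{\ii \theta^j_t} + g_t(z)}{e^{\ii \theta^j_t} - g_t(z)} , \qquad g_0(z) = z .
\end{align}

Let $\paths$ be the space of \emph{simple radial multichords in the common parameterization}.
Its elements are the $n$-tuples $\bgamma$ of pairwise disjoint simple curves $\gamma^j \colon [0,\infty) \to \overline{\bD} \smallsetminus \{0\}$ with $\gamma^j(0) = e^{\ii \theta^j_0}$, $\gamma^j(0,\infty) \subset \bD$, and $\gamma^j(t) \to 0$ as $t \to \infty$, such that for some driver $\btheta$,
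\begin{align}\label{eq:generates}
D_t = \bD \smallsetminus \bigcup_{j=1}^n \gamma^j[0,t] , \qquad t \geq 0 .
\end{align}
We then say that $\btheta$ \emph{generates} $\bgamma$.
Each of $\btheta$ and $\bgamma$ determines the other, by~\eqref{eq:Loewner} and~\eqref{eq:generates}.
The metric on $\paths$ is
\begin{align*}
d(\bgamma, \tilde\bgamma) := \sup_{t \geq 0} \sum_{j=1}^n \big| \gamma^j(t) - \tilde\gamma^j(t) \big| .
\end{align*}

For $\kappa \in (0,4]$, \emph{$n$-radial $\SLE_\kappa$} is the multichord generated by the solution to
\begin{align}\label{eq:SDE}
\ud \btheta_t = \bb(\btheta_t) \ud t + \sqrt{\kappa} \ud \bW_t ,
\qquad \textnormal{where} \qquad
b^j(\balpha) := 2 \sum_{k \neq j} \cot \Big( \frac{\alpha^j - \alpha^k}{2} \Big) ,
\end{align}
and $\bW$ is a standard Brownian motion in $\bR^n$.
This solution almost surely stays in $\chamber$ for all time; see~\cite{HL21} and~\cite[Corollary~2.5]{AHP24}.
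Denote the law of the multichord by $\law$.
The \emph{multiradial Loewner energy} of $\bgamma \in \paths$ with driver $\btheta$ is
\begin{align}\label{eq:J}
J(\bgamma) := \frac12 \int_0^\infty \big| \dot\btheta_t - \bb(\btheta_t) \big|^2 \ud t
\end{align}
if $\btheta$ is locally absolutely continuous, and $J(\bgamma) := +\infty$ otherwise.
We shall prove the following result, which is~\cite[Theorem~1.1]{AHP26}.

\begin{restatable}{thm}{LDP}\label{thm:LDP}
The laws $\law$ satisfy an LDP on $(\paths, d)$ with good rate function $J$.
That is, the sets $\{J \leq M\}$ are compact for $M < \infty$, and for all open $G \subset \paths$ and closed $F \subset \paths$,
\begin{align*}
\liminf_{\kappa \to 0+} \kappa \log \law[G] \geq - \inf_G J
\qquad \textnormal{and} \qquad
\limsup_{\kappa \to 0+} \kappa \log \law[F] \leq - \inf_F J .
\end{align*}
\end{restatable}

\subsection{Earlier work and the present approach}

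We know of two earlier proofs, and both start from the case $n=1$, due to Abuzaid and Peltola~\cite{AP25}.
That case rests on exponential tightness for simple chordal curves, a concatenation argument to reach the radial setting, and refinements of the escape estimates of Field and Lawler~\cite{FL15}.
In~\cite{AHP26}, independent curves are then time-changed and tilted by a Brownian loop term, a generalized Varadhan's lemma gives a finite-time LDP, and multiradial escape estimates extend it to infinite time.
The rate function is identified using the LDP for Dyson Brownian motion from~\cite{AHP24}.
Independently, Chen, Huang, and Wu~\cite{CHW26} proved a version with spiral in the multi-time parameterization, using multi-time martingales, Varadhan's lemma, and return estimates.

We use none of these results.
Instead, we lift the flow to maps $h_t$ on the upper half-plane and follow the quantity
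\begin{align}\label{eq:observable-intro}
e^{n^2 t/2} \, |h_t'(z)| \prod_{j=1}^n \Big| \sin \Big( \frac{h_t(z) - \theta^j_t}{2} \Big) \Big| .
\end{align}
It is constant in time when $\kappa = 0$.
For small $\kappa$, and for finite energy, its logarithm moves only by a small multiple of $\log (1/\Im h_t(z))$, up to lower-order errors.
This yields one inequality for the inverse flow, namely~\eqref{eq:key}, from which we read off continuity, simplicity, and transience of the curves.
Beyond Schilder's theorem and the definition of the model, we need only It\^o calculus, Koebe's $1/4$-theorem, and Harnack's inequality.

Several ingredients have precedents.
At $\kappa = 0$, the observable~\eqref{eq:observable-intro} is an integral of motion of the type found by Alberts, Byun, Kang, and Makarov~\cite{ABKM20} for chordal curves and by Zhang~\cite{Zha24} for radial ones.
For $\kappa > 0$, its logarithm is a close relative of the martingales that couple SLE with the Gaussian free field~\cite{Dub09, KK20}.
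Constructing the trace from derivative bounds, and testing simplicity by mapping out an initial segment, go back to Rohde and Schramm~\cite{RS05}.
Friz and Shekhar~\cite{FS17} treated finite-energy drivers and exponential martingales side by side, and Guskov~\cite{Gus23} used derivative bounds for a finite-time chordal LDP.
Obtaining such bounds from the forward flow is an idea of Margarint, Shekhar, and Yuan~\cite{MSY21, Yua21}; we replace their grid of starting points by an area average.
Our contribution is to show that a single bound on~\eqref{eq:observable-intro} controls all $n$ curves for all time.

\section{The Loewner flow and its observable}

In this section, we collect the elementary properties of the flow, and we compute the evolution of the observable (Lemma~\ref{lem:observable}).

\subsection{Covering maps}

Fix a driver $\btheta$. For $z$ in the upper half-plane $\bH$, let $h_t(z) \in \bH$ solve
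\begin{align}\label{eq:flow}
\partial_t h_t(z) = \sum_{j=1}^n \cot \Big( \frac{h_t(z) - \theta^j_t}{2} \Big) , \qquad h_0(z) = z ,
\end{align}
up to its \emph{lifetime} $\tau_z \in (0,\infty]$, and set $H_t := \{z \in \bH \colon \tau_z > t\}$.
By basic Loewner theory~\cite[Chapter~4]{Law05}, $h_t \colon H_t \to \bH$ is a conformal bijection commuting with translation by $2\pi$, and we have $g_t(e^{\ii z}) = e^{\ii h_t(z)}$ and $D_t = \{0\} \cup \exp(\ii H_t)$.
Suppressing $z$ from the notation, we write
\begin{align*}
y_t &:= \Im h_t(z) , &
S^j_t &:= \sin \Big( \frac{h_t(z) - \theta^j_t}{2} \Big) , &
p_t &:= \prod_{j=1}^n |S^j_t| , \\
q_t &:= \tanh (y_t/2) , &
c^j_t &:= \cot \Big( \frac{h_t(z) - \theta^j_t}{2} \Big) , &
v_t &:= \frac12 \sum_{j=1}^n |S^j_t|^{-2} .
\end{align*}

\begin{lem}\label{lem:flow}
For $0 \leq s \leq t < \tau_z$, we have
\begin{gather}
q_t^n \leq p_t \leq \cosh^n(y_t/2) , \qquad \sum_{j=1}^n (\Re c^j_t)^2 \leq 2 v_t , \label{eq:pointwise} \\
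\partial_t \log q_t = - v_t , \qquad \frac{q_t}{q_s} \leq \frac{|h_s'(z)|}{|h_t'(z)|} \leq \frac{q_s}{q_t} , \label{eq:distortion} \\
\frac{\cosh(y_s/2)}{\cosh(y_t/2)} \leq e^{n(t-s)/2} \leq \frac{\sinh(y_s/2)}{\sinh(y_t/2)} . \label{eq:height}
\end{gather}
\end{lem}

\begin{proof}
With $x := \Re h_t(z) - \theta^j_t$, we have
\begin{align*}
|S^j_t|^2 = \sin^2(x/2) + \sinh^2(y_t/2)
\qquad \textnormal{and} \qquad
c^j_t = \frac{\sin x - \ii \sinh y_t}{2 |S^j_t|^2} .
\end{align*}
Hence $q_t \leq \sinh(y_t/2) \leq |S^j_t| \leq \cosh(y_t/2)$ and $|\Re c^j_t| \leq |S^j_t|^{-1}$, which gives~\eqref{eq:pointwise}.
The imaginary part of~\eqref{eq:flow} reads $\partial_t y_t = - v_t \sinh y_t$, that is, $\partial_t \log q_t = -v_t$.
Differentiating~\eqref{eq:flow} in $z$ gives $\partial_t \log h_t' = -\frac12 \sum_j (S^j_t)^{-2}$, whose modulus is at most $v_t$. This proves~\eqref{eq:distortion}.
Lastly,~\eqref{eq:height} follows by integrating
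\begin{align*}
- \partial_t \log \cosh(y_t/2) = v_t \sinh^2(y_t/2) \leq \frac n2 \leq v_t \cosh^2(y_t/2) = - \partial_t \log \sinh(y_t/2) .
\end{align*}
\end{proof}

For each $\delta > 0$, the vector field in~\eqref{eq:flow} is bounded, and Lipschitz in $(h,\btheta)$, on $\{\Im h \geq \delta\}$.
This has two consequences.
First, if $\tau_z < \infty$, then $q_t \downarrow 0$ as $t \uparrow \tau_z$, so $v_t$ is unbounded by~\eqref{eq:distortion}.
Second, since heights increase when the flow is run backward, the maps
\begin{align*}
f_{s,t} := h_s \circ h_t^{-1} \colon \bH \to \bH , \qquad 0 \leq s \leq t ,
\end{align*}
have the property that $f_{s,t}(w)$ is jointly continuous in $(\btheta, s, t, w)$.

\subsection{Drivers and their noise}

Let $\Omega$ be the space of continuous functions $\bomega \colon [0,\infty) \to \bR^n$ with $\bomega_0 = 0$, under locally uniform convergence, and let $\wiener$ be the law of $\sqrt\kappa \, \bW$ on $\Omega$.
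Set $I(\bomega) := \frac12 \int_0^\infty |\dot\bomega_t|^2 \ud t$ for locally absolutely continuous $\bomega$, and $I(\bomega) := +\infty$ otherwise.

\begin{lemA}[Schilder's theorem; see~{\cite[Theorems~5.2.3 and~4.6.1]{DZ98}}]\label{lem:Schilder}
As $\kappa \to 0+$, the laws $\wiener$ satisfy an LDP on $\Omega$ with good rate function $I$.
\end{lemA}

Let $\Omega_*$ be the set of $\bomega \in \Omega$ for which some driver $\btheta$ satisfies
\begin{align}\label{eq:noise}
\btheta_t = \btheta_0 + \int_0^t \bb(\btheta_s) \ud s + \bomega_t , \qquad t \geq 0 .
\end{align}
As $\bb$ is smooth on $\chamber$, this driver is unique, and we denote it by $\Theta(\bomega)$.
The solution to~\eqref{eq:SDE} is $\Theta(\sqrt\kappa \, \bW)$.

\begin{lem}\label{lem:noise}
The set $\Omega_*$ is Borel and contains $\{I < \infty\}$, and $\Theta$ is continuous on $\Omega_*$.
\end{lem}

\begin{proof}
If~\eqref{eq:noise} has a solution on $[0,T]$, then $\bb$ is Lipschitz on a neighborhood of $\btheta[0,T]$.
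By Gr\"onwall's lemma, every $\tilde\bomega$ close enough to $\bomega$ on $[0,T]$ also admits a solution $\tilde\btheta$ there, with $\sup_{[0,T]} |\tilde\btheta - \btheta| \leq C \sup_{[0,T]} |\tilde\bomega - \bomega|$.
Thus $\Omega_*$ is a countable intersection of open sets, and $\Theta$ is continuous.
Next, as in~\cite{AHP24}, write $\bb = -\nabla V$ with $V(\balpha) := -4 \sum_{j<k} \log \sin \frac{\alpha^k - \alpha^j}{2}$.
If $I(\bomega) < \infty$, then the local solution satisfies
$\partial_t V(\btheta_t) = -|\bb(\btheta_t)|^2 - \bb(\btheta_t) \cdot \dot\bomega_t \leq \frac14 |\dot\bomega_t|^2$ almost everywhere.
So $V(\btheta_t)$ is bounded, the gaps between the points $e^{\ii \theta^j_t}$ are bounded from below, and the solution is global.
\end{proof}

\subsection{The observable}

For any driver and $z \in H_t$, define
\begin{align}\label{eq:L}
L_t(z) := \frac{n^2 t}{2} + \log \frac{|h_t'(z)| \, p_t}{p_0} .
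\end{align}
The function $L_t$ is harmonic and $2\pi$-periodic on $H_t$, and $L_0 = 0$.

\begin{lem}\label{lem:observable}
Let $\btheta = \Theta(\bomega)$, where either $\bomega = \sqrt\kappa \, \bW$, or $I(\bomega) < \infty$ and we set $\kappa = 0$.
Then, for each $z \in \bH$ and $t < \tau_z$,
\begin{align}\label{eq:dL}
\ud L_t(z) = - \frac12 \sum_{j=1}^n \Re c^j_t \ud \omega^j_t - \frac\kappa8 \sum_{j=1}^n \Re \big( (S^j_t)^{-2} \big) \ud t .
\end{align}
\end{lem}

\begin{proof}
Abbreviate $c_j = c^j_t$. By~\eqref{eq:flow},~\eqref{eq:noise}, and It\^o's formula,
\begin{align*}
\ud \log h_t' &= - \frac12 \sum_j (1 + c_j^2) \ud t , \\
\ud \log S^j_t &= \frac{c_j}{2} \Big( \sum_k c_k - b^j(\btheta_t) \Big) \ud t - \frac{c_j}{2} \ud \omega^j_t - \frac\kappa8 (S^j_t)^{-2} \ud t .
\end{align*}
The subtraction formula for the cotangent gives $(c_j - c_k) \cot \frac{\theta^j_t - \theta^k_t}{2} = 1 + c_j c_k$, whence $\frac12 \sum_j c_j b^j(\btheta_t) = \sum_{j<k} (1 + c_j c_k)$.
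In $\ud (\log h_t' + \sum_j \log S^j_t)$, the drift terms not involving $\kappa$ therefore add up to
\begin{align*}
- \frac12 \sum_j (1 + c_j^2) + \frac12 \Big( \sum_j c_j \Big)^2 - \sum_{j<k} (1 + c_j c_k) = - \frac n2 - \binom n2 = - \frac{n^2}{2} .
\end{align*}
Taking real parts yields~\eqref{eq:dL}.
\end{proof}

\begin{df}\label{def:regular}
Throughout, set $\eps := \frac{1}{8(n+3)}$.
For $a \geq 1$, let $\reg_a$ be the set of drivers such that
\begin{align}\label{eq:regular}
|L_t(z)| \leq a + \eps \Big( \Im z + \log \frac{1}{q_t} \Big) \qquad \textnormal{for all $t \geq 0$ and $z \in H_t$} .
\end{align}
We call these drivers \emph{$a$-regular}. The set $\reg_a$ is closed, by continuous dependence in~\eqref{eq:flow}.
\end{df}

\section{Curves generated by regular drivers}

This section is entirely deterministic. Its aim is the following result.
We write $A \lesssim B$ if $A \leq CB$ for a constant $C$ depending only on $n$ and $a$.

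\begin{prop}\label{prop:curves}
Every $\btheta \in \reg_a$ generates a multichord $\bgamma \in \paths$, which satisfies
\begin{align}\label{eq:tail}
|\gamma^j(t)| \lesssim e^{-nt/2} , \qquad t \geq 0 , \; j \in \{1,\ldots,n\} .
\end{align}
Moreover, the map $\btheta \mapsto \bgamma$ is continuous from $\reg_a$ to $(\paths, d)$.
\end{prop}

\subsection{Derivative estimates}

Fix $\btheta \in \reg_a$. Given $t \geq 0$ and $w = x + \ii y$ with $0 < y \leq 1$, we evaluate $y_s, q_s, p_s, v_s$ at the point $z := h_t^{-1}(w)$.
Thus $h_s(z) = f_{s,t}(w)$ and $|f_{s,t}'(w)| = |h_s'(z)| / |h_t'(z)|$ for $s \leq t$.
We have $q_s \geq q_t \geq y/3$, and the first inequality in~\eqref{eq:height} gives $\Im z \leq nt + 2$.
Hence~\eqref{eq:regular} implies
\begin{align*}
L_s(z) - L_t(z) \leq 2a + 2\eps \big( nt + 2 + \log(3/y) \big) .
\end{align*}
By the definition~\eqref{eq:L}, this says that
\begin{align}\label{eq:key}
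|f_{s,t}'(w)| \, p_s \lesssim e^{n^2 (t-s)/2} \, R \, p_t ,
\qquad 0 \leq s \leq t , \qquad \textnormal{where} \quad R := \big( e^{nt}/y \big)^{2\eps} .
\end{align}
We will make no other use of regularity.

\begin{lem}\label{lem:extension}
The map $(\btheta, s, t, w) \mapsto f_{s,t}(w)$, for $\btheta \in \reg_a$ and $0 \leq s \leq t$, has a jointly continuous extension to $\Im w \geq 0$.
\end{lem}

\begin{proof}
Let $s \leq t \leq T$ and $0 < y \leq 1$. Using~\eqref{eq:distortion},~\eqref{eq:pointwise}, and~\eqref{eq:key}, we obtain
\begin{align*}
|f_{s,t}'(w)|^{n+1} \leq |f_{s,t}'(w)| \, \frac{q_s^n}{q_t^n} \leq \frac{|f_{s,t}'(w)| \, p_s}{q_t^n} \lesssim e^{(n^2/2 + 2\eps n) T} \, y^{-n-2\eps} .
\end{align*}
Since $\frac{n + 2\eps}{n+1} < 1$, the resulting bound on $|f_{s,t}'(x + \ii y)|$ is integrable at $y = 0$.
Therefore, the jointly continuous functions $f_{s,t}(w + \ii \delta)$ converge as $\delta \downarrow 0$, uniformly over $\btheta \in \reg_a$, $s \leq t \leq T$, and $0 \leq \Im w \leq 1/2$.
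\end{proof}

The next lemma keeps the tips away from the boundary, at any earlier time $s$.
It is responsible for both simplicity and transience.

\begin{lem}\label{lem:tip}
For $\btheta \in \reg_a$, $0 \leq s < t \leq s+1$, and $j \in \{1,\ldots,n\}$, we have
\begin{align}\label{eq:tip}
\Im f_{s,t}(\theta^j_t) \gtrsim e^{-nt/4} \, (t-s)^{n(n+2)/2} .
\end{align}
\end{lem}

\begin{proof}
Take $w = \theta^j_t + \ii y$ with $0 < y \leq 1$. Then $|S^j_t| = \sinh(y/2)$, so $p_t \lesssim q_t$.
For $r \in [s,t]$, we have $|f_{r,t}'(w)| \geq q_t/q_r$ by~\eqref{eq:distortion}, so~\eqref{eq:key} gives $p_r \lesssim R \, q_r$.
The inequality of arithmetic and geometric means gives $v_r \geq \frac n2 \, p_r^{-2/n}$. Hence, by~\eqref{eq:distortion},
\begin{align*}
- \partial_r \big( q_r^{2/n} \big) = \frac2n \, v_r \, q_r^{2/n} \geq \Big( \frac{q_r}{p_r} \Big)^{2/n} \gtrsim R^{-2/n} .
\end{align*}
Integrating over $r \in [s,t]$, we find that
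\begin{align}\label{eq:rough}
q_s \gtrsim (t-s)^{n/2} / R .
\end{align}

This bound deteriorates as $y \downarrow 0$, but slowly enough to improve itself.
Regard $1/q_s = \coth \big( \frac12 \Im f_{s,t}(\theta^j_t + \ii y) \big)$ as a function of $y$.
By~\eqref{eq:key} and~\eqref{eq:pointwise}, we have $|f_{s,t}'(w)| \lesssim R / q_s^n$. Together with~\eqref{eq:rough}, this yields
\begin{align*}
\Big| \partial_y \frac{1}{q_s} \Big|
\leq \frac{|f_{s,t}'(w)|}{2 \sinh^2(y_s/2)}
\lesssim \frac{R}{q_s^{n+2}}
\lesssim \frac{R^{n+3}}{(t-s)^{n(n+2)/2}}
= \frac{e^{nt/4} \, y^{-1/4}}{(t-s)^{n(n+2)/2}} ,
\end{align*}
by the choice of $\eps$. The righthand side is integrable over $y \in (0,1]$, and at $y = 1$ we have $1/q_s \leq 1/q_t \leq 3$.
Therefore $1/q_s \lesssim e^{nt/4} (t-s)^{-n(n+2)/2}$ for all $y \in (0,1]$.
Since $y_s \geq q_s$, letting $y \downarrow 0$ proves~\eqref{eq:tip}.
\end{proof}

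\subsection{Simplicity, transience, and continuity}

\begin{proof}[Proof of Proposition~\ref{prop:curves}]
Define $\zeta^j_t := f_{0,t}(\theta^j_t)$ and $\gamma^j(t) := \exp(\ii \zeta^j_t)$.
Then $\gamma^j(0) = e^{\ii \theta^j_0}$, and $\gamma^j(t)$ is jointly continuous in $(\btheta, t) \in \reg_a \times [0,\infty)$ by Lemma~\ref{lem:extension}.
For $0 \leq s < t \leq s+1$, Lemma~\ref{lem:tip} gives $f_{s,t}(\theta^j_t) \in \bH$, and so
\begin{align}\label{eq:composition}
\zeta^j_t = h_s^{-1} \big( f_{s,t}(\theta^j_t) \big) \in H_s .
\end{align}

\emph{Transience and continuity.}
For $t \geq 1$, apply the second inequality in~\eqref{eq:height} to $z = \zeta^j_t$ on the time interval $[0,t-1]$, and then use~\eqref{eq:tip}:
\begin{align*}
|\gamma^j(t)|^{-1/2} \geq \sinh \big( \tfrac12 \Im \zeta^j_t \big) \geq e^{n(t-1)/2} \sinh \big( \tfrac12 \Im f_{t-1,t}(\theta^j_t) \big) \gtrsim e^{nt/4} .
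\end{align*}
This proves~\eqref{eq:tail}, which is trivial for $t \leq 1$.
If drivers converge in $\reg_a$, then the corresponding curves converge locally uniformly by joint continuity, and hence in the metric $d$ by~\eqref{eq:tail}.

\emph{The curves are simple and disjoint.}
Let $t > 0$. We have $\zeta^j_t \notin H_t$, since otherwise the continuity of $h_t$ would give $h_t(\zeta^j_t) = \theta^j_t \notin \bH$.
In view of~\eqref{eq:composition}, $\zeta^j_t$ is thus a point of $\bH$ with lifetime exactly $t$.
Lifetimes are $2\pi$-periodic, so $\gamma^j(t) \in \bD$ and $\gamma^j(t) \neq \gamma^k(s)$ for all $k$ and all $s < t$.
To compare two curves at the same time, let $k \neq j$.
By Lemma~\ref{lem:extension}, as $s \uparrow t$, the points $f_{s,t}(\theta^j_t)$ and $f_{s,t}(\theta^k_t)$ tend to $\theta^j_t$ and $\theta^k_t$.
They are therefore distinct modulo $2\pi$ for $s$ close to $t$.
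As $h_s^{-1}$ is injective modulo $2\pi$,~\eqref{eq:composition} shows that $\gamma^j(t) \neq \gamma^k(t)$.

\emph{The curves exhaust the hull.}
Suppose $z \in \bH$ has finite lifetime $t$.
Then $v_s$ is unbounded as $s \uparrow t$, so there are an index $j$ and times $s_m \uparrow t$ such that $h_{s_m}(z) \to \theta^j_t$ modulo $2\pi$.
By Lemma~\ref{lem:extension},
\begin{align*}
e^{\ii z} = \exp \big( \ii f_{0,s_m}(h_{s_m}(z)) \big) \quad \xrightarrow{m \to \infty} \quad \gamma^j(t) .
\end{align*}
Thus, the points with lifetime $t$ are exactly the lifts of $\gamma^1(t), \ldots, \gamma^n(t)$.
This gives~\eqref{eq:generates}, and we conclude that $\bgamma \in \paths$ is generated by $\btheta$.
\end{proof}

\section{Infinite-time LDP}

We now verify that the relevant drivers are regular, and then transfer Schilder's theorem to the curves.

\subsection{Regularity estimates}

\begin{prop}\label{prop:regular}
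Fix $a \geq 1$.
\begin{enumerate}
\item[\textnormal{(i)}] If $I(\bomega) \leq 4 \eps a$, then $\Theta(\bomega) \in \reg_a$.
\item[\textnormal{(ii)}] If $0 < \kappa \leq \eps^2/16$, then
$\bP \big[ \Theta(\sqrt\kappa \, \bW) \notin \reg_a \big] \leq 6\pi \exp \big( - \frac{\eps (a-1)}{2\kappa} \big)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $A_t := \int_0^t v_s \ud s$. By~\eqref{eq:distortion}, we have $A_t = \log (q_0/q_t) \leq \log (1/q_t)$.

(i) The driver $\Theta(\bomega)$ exists by Lemma~\ref{lem:noise}. By~\eqref{eq:dL} and~\eqref{eq:pointwise},
\begin{align*}
|L_t(z)| \leq \frac12 \int_0^t \sqrt{2 v_s} \, |\dot\bomega_s| \ud s
\leq \int_0^t \Big( \frac{|\dot\bomega_s|^2}{8\eps} + \eps v_s \Big) \ud s
\leq \frac{I(\bomega)}{4\eps} + \eps \log \frac{1}{q_t} .
\end{align*}

(ii) Set $\mu := \eps/(2\kappa)$, so that $1/\mu \leq \eps/8$.
First, fix $z \in \bH$, and let $N$ be the local martingale part of $L(z)$ on $[0,\tau_z)$.
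By~\eqref{eq:dL} and~\eqref{eq:pointwise}, we have $\langle N \rangle_t \leq \frac\kappa2 A_t$ and $|L_t - N_t| \leq \frac\kappa4 A_t \leq \frac\eps4 A_t$. Hence
\begin{align*}
0 \leq X(z) := \sup_{t < \tau_z} \Big( |L_t(z)| - \frac\eps2 A_t \Big) \leq \sup_{t < \tau_z} \big( |N_t| - \mu \langle N \rangle_t \big) .
\end{align*}
The maximal inequality for the positive local martingales $\exp(\pm 2\mu N - 2\mu^2 \langle N \rangle)$ gives $\bP[X(z) > x] \leq 2 e^{-2\mu x}$ for $x \geq 0$, and therefore $\bE [e^{\mu X(z)}] \leq 3$.
By Tonelli's theorem, the area integral
\begin{align*}
\Xi := \int_{[0,2\pi) \times (0,\infty)} e^{\mu X(\zeta) - \Im \zeta} \ud^2 \zeta
\qquad \textnormal{satisfies} \qquad \bE[\Xi] \leq 6\pi .
\end{align*}

We claim that $\Xi$ controls $L$ at all points and times simultaneously.
Take $t \geq 0$ and $z \in H_t$, and write $q := q_t(z)$ and $\rho := q^2/4$.
Apply Koebe's $1/4$-theorem to $h_t^{-1}$ on the disk with center $h_t(z)$ and radius $y_t \geq 2q$.
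Since $1/|h_t'(z)| \geq q$ by~\eqref{eq:distortion}, we see that $H_t$ contains the disk $B(z, 2\rho)$.
By Harnack's inequality for $\Im h_t$ and the concavity of $\tanh$, we have $q_t(\zeta) \geq q/3$ for $\zeta \in B := B(z,\rho)$.
Thus $|L_t(\zeta)| \leq X(\zeta) + \frac\eps2 \log(3/q)$ on $B$.
As $L_t$ is harmonic, $X$ is $2\pi$-periodic, and $\rho \leq 1$, Jensen's inequality gives
\begin{align*}
e^{\mu |L_t(z)|} \leq \frac{1}{\pi \rho^2} \int_B e^{\mu |L_t(\zeta)|} \ud^2 \zeta
\leq \frac{16}{\pi q^4} \, \Big( \frac3q \Big)^{\mu \eps/2} e^{\Im z + 1} \, \Xi .
\end{align*}
Taking logarithms and using $1/\mu \leq \eps/8$, we obtain
\begin{align*}
|L_t(z)| \leq 1 + \frac{\log \Xi}{\mu} + \eps \Big( \Im z + \log \frac1q \Big) .
\end{align*}
The driver is therefore $a$-regular unless $\Xi > e^{\mu(a-1)}$, and Markov's inequality proves~(ii).
\end{proof}

\subsection{Proof of the LDP}

What remains is the usual proof of the contraction principle, with an exponentially negligible set removed (compare~\cite[Section~4.2]{DZ98} and~\cite[Appendix~C]{AP25}).

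\LDP*

\begin{proof}
Set $\Omega_a := \Theta^{-1}(\reg_a)$, and for $\bomega \in \bigcup_a \Omega_a$, let $\Phi(\bomega) \in \paths$ be the multichord generated by $\Theta(\bomega)$.
By Lemma~\ref{lem:noise} and Proposition~\ref{prop:curves}, each $\Omega_a$ is Borel and $\Phi|_{\Omega_a}$ is continuous.
By Proposition~\ref{prop:regular}, $\law$ is the pushforward of $\wiener$ by $\Phi$ for small $\kappa$, and for every $M \in [0,\infty)$ we can choose $a = a(M)$ such that
\begin{align}\label{eq:choice}
\{I \leq M\} \subset \Omega_a
\qquad \textnormal{and} \qquad
\limsup_{\kappa \to 0+} \kappa \log \wiener [\Omega \smallsetminus \Omega_a] \leq -M .
\end{align}
Comparing~\eqref{eq:J} with~\eqref{eq:noise}, we see that $\Phi$ is a bijection from $\{I < \infty\}$ onto $\{J < \infty\}$, with $J \circ \Phi = I$.
In particular, $\{J \leq M\} = \Phi(\{I \leq M\})$ is compact.

\emph{Lower bound.}
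Let $\bgamma \in G$ have finite energy, and take $M > J(\bgamma)$ and $a = a(M)$.
By continuity, $\Phi^{-1}(G) \cap \Omega_a = U \cap \Omega_a$ for some open $U \subset \Omega$.
Then $\inf_U I \leq J(\bgamma)$ and
\begin{align*}
\law[G] \geq \wiener[U] - \wiener[\Omega \smallsetminus \Omega_a] .
\end{align*}
Lemma~\ref{lem:Schilder} and~\eqref{eq:choice} give $\liminf_{\kappa \to 0+} \kappa \log \law[G] \geq -J(\bgamma)$. Now optimize over $\bgamma$.

\emph{Upper bound.}
We may assume that $\inf_F J > 0$. Take $0 \leq M < \inf_F J$ and $a = a(M)$.
By continuity, $\Phi^{-1}(F) \cap \Omega_a = K \cap \Omega_a$ for some closed $K \subset \Omega$.
The set $K$ is disjoint from $\{I \leq M\}$, because the latter lies in $\Omega_a$ and its image under $\Phi$ avoids $F$.
Since
\begin{align*}
\law[F] \leq \wiener[K] + \wiener[\Omega \smallsetminus \Omega_a] ,
\end{align*}
Lemma~\ref{lem:Schilder} and~\eqref{eq:choice} give $\limsup_{\kappa \to 0+} \kappa \log \law[F] \leq -M$.
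Letting $M \uparrow \inf_F J$ concludes the proof.
\end{proof}

\begin{remark}
Propositions~\ref{prop:curves} and~\ref{prop:regular} also show that $n$-radial $\SLE_\kappa$ with $\kappa \leq \eps^2/16$ is almost surely simple and transient, with $|\gamma^j(t)| = O(e^{-nt/2})$.
The constants in both propositions are independent of $\btheta_0$.
The other results of~\cite{AHP26}, namely transience for all $\kappa \leq 8/3$ and the loop measure formula for $J$, are separate from Theorem~\ref{thm:LDP} and are not reproved here.
\end{remark}

\end{document}
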